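\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Marginals and Heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the volume product of an even log-concave function with that of its marginals. This gives a short proof, with no differentiation in time, that the volume product increases along Heat flow, strictly so unless the function is Gaussian.
\end{abstract}

\maketitle

\section{Introduction}

This note makes two observations. The first is that integrating one variable out of an even log-concave function divides its volume product by at most $2\pi$. The second is that the monotonicity of the volume product along Heat flow, strictness included, follows at once, because a Gaussian convolution in one direction is a marginal of a sheared tensor product.

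To fix notation, the \emph{polar} and the \emph{volume product} of a function $f=e^{-\phi}$ on $\R^n$ are
$$f^\circ(z):=\inf_{x:\,f(x)>0}\frac{e^{-x\cdot z}}{f(x)}=e^{-\phi^\ast(z)},\qquad M(f):=\int f\int f^\circ,$$
where $\phi^\ast$ is the Legendre transform of $\phi$. Neither multiplying $f$ by a positive constant nor composing it with an invertible linear map changes $M(f)$. In particular $M$ equals $(2\pi)^n$ on all \emph{centered Gaussian functions} $Ce^{-Ax\cdot x}$, with $C>0$ and $A$ positive definite. Ball's functional Blaschke-Santal\'o inequality~\cite{Ball} (see also~\cite{AKM,Leh}) asserts that
\begin{equation}\label{eq:BS}
M(f)\le (2\pi)^n
\end{equation}
whenever $f$ is even and $0<\int f<\infty$.

Nakamura and Tsuji~\cite{NT1} discovered that the volume product of an even function increases along the Fokker-Planck flow. They obtained this as a limit of monotonicity results for Laplace transforms, a method extended to non-even functions in~\cite{CFL}. Cordero-Erausquin, Gozlan, Nakamura and Tsuji~\cite{CGNT} then gave a direct proof for log-concave $f=e^{-\phi}$. They also showed that, when $\phi$ is super-linear, the increase is strict unless $f$ is Gaussian. Their proof combines an evolution equation for the Legendre transform with the variance Brascamp-Lieb inequality and its equality cases. To make it rigorous, one has to reduce to super-linear $\phi$, establish strict convexity and super-linearity along the flow, differentiate under the integral sign, and control the limit $t\to0^+$.

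We reprove their theorem without any of these steps, and the assumption of super-linearity disappears from the statement. We use the Pr\'ekopa-Leindler inequality and an elementary inequality on the real line, proved in the Appendix.

The argument joins two known ideas. One is to view a convolution as a marginal and to apply a sharp inequality on each fiber. It is due to Ball in the setting of multilinear Brascamp-Lieb inequalities (see~\cite{BCCT}), and it was brought to Santal\'o-type inequalities in~\cite{NT2} through self-convolutions, whose fibers $y\mapsto f(x+y)f(x-y)$ are even. The fibers arising from Heat flow are not even. We deal with this by the second idea, the Steiner symmetrization argument of Meyer and Pajor~\cite{MP}, whose functional versions can be found in~\cite{AKM,LL,KLR}. What we contribute is the combination of the two and the resulting treatment of equality, which we have not found in the literature.

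\section{Marginals and Legendre transform}

We begin with some standard properties. Let $f:\R^n\to[0,\infty)$ be log-concave with $\int f>0$. It is continuous in the interior of the convex set $\{f>0\}$, and $f^\circ$ is finite, log-concave and upper semi-continuous. Moreover:
\begin{itemize}
\item If $\int f<\infty$, then $f(x)\le Ce^{-c|x|}$ for some $C,c>0$. Hence $f^\circ(z)\ge 1/C$ for $|z|\le c$, and $f^\circ$ is continuous at $0$.
\item If $f$ is even, then it is maximal at $0$, so that $f^\circ(0)=1/f(0)$. Also $f\ge\epsilon>0$ on some ball $\{|x|\le r\}$, so that $f^\circ(z)\le \epsilon^{-1}e^{-r|z|}$ is integrable.
\end{itemize}

The Pr\'ekopa-Leindler inequality (see~\cite{Pre,Gar}) states that for measurable $f_0,f_1,h\ge0$ on $\R^n$,
\begin{equation}\label{eq:PL}
\sqrt{f_0(z)f_1(z')}\le h\Big(\frac{z+z'}2\Big)\quad\forall z,z'\in\R^n
\qquad\Longrightarrow\qquad
\Big(\int f_0\int f_1\Big)^{1/2}\le\int h .
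\end{equation}
We also use Pr\'ekopa's theorem~\cite{Pre} that marginals of log-concave functions are log-concave.

On each fiber we shall apply the following translation invariant form of Ball's inequality on the line. Its proof, by a change of variables and the arithmetic-geometric mean inequality, is in the Appendix.

\begin{fact}\label{fact}
Let $u$ be a log-concave function on $\R$ with $0<\int u<\infty$, and put $v(s):=\sqrt{u^\circ(s)\,u^\circ(-s)}$. Then
$$\int u\int v\le 2\pi .$$
If $u$ is even and equality holds, then $u$ is a centered Gaussian function.
\end{fact}

Here is the comparison on which everything rests.

\begin{proposition}\label{prop}
Let $F$ be an even log-concave function on $\R^n\times\R$ with $0<\int F<\infty$, and let $g(x):=\int_\R F(x,y)\,dy$. Then
$$M(F)\le 2\pi\,M(g),$$
and the inequality is strict unless $F(0,\cdot)$ is a centered Gaussian function on $\R$.
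\end{proposition}

\begin{proof}
The function $g$ is finite, even and log-concave, and $\int g=\int F$. We must therefore compare $\int F^\circ$ with $2\pi\int g^\circ$. For $x$ in $\Omega:=\{g>0\}$, consider the fiber $u_x:=F(x,\cdot)$ and the function $v_x(s):=\sqrt{u_x^\circ(s)\,u_x^\circ(-s)}$. Set
$$H(z,s):=\inf_{x\in\Omega}e^{-x\cdot z}\,v_x(s),\qquad (z,s)\in\R^n\times\R .$$
This function is upper semi-continuous, hence Borel.

By the definition of the polar, $F^\circ(z,s)\le e^{-x\cdot z}u_x^\circ(s)$ for every $x\in\Omega$. It follows that
$$\sqrt{F^\circ(z,s)\,F^\circ(z',-s)}\le H\Big(\frac{z+z'}2,s\Big),\qquad\forall z,z'\in\R^n,\ \forall s\in\R.$$
Since $F^\circ$ is even, $F^\circ(\cdot,s)$ and $F^\circ(\cdot,-s)$ have the same integral. Applying~\eqref{eq:PL} for each $s$ and integrating in $s$, we get
\begin{equation}\label{eq:lower}
\int F^\circ\le\int H .
\end{equation}
On the other hand, Fact~\ref{fact} gives $\int v_x\le 2\pi/g(x)$ for $x\in\Omega$, and so
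\begin{equation}\label{eq:upper}
\int_\R H(z,s)\,ds\le\inf_{x\in\Omega}e^{-x\cdot z}\int v_x\le 2\pi\,g^\circ(z),\qquad\forall z\in\R^n .
\end{equation}
Together, \eqref{eq:lower} and~\eqref{eq:upper} yield $\int F^\circ\le2\pi\int g^\circ$.

Suppose now that the central fiber $u_0$, which is even, is not a centered Gaussian function. Taking $x=0\in\Omega$ in the definition of $H$ and using Fact~\ref{fact}, we find
$$\int_\R H(z,s)\,ds\le\int v_0<\frac{2\pi}{g(0)}=2\pi\,g^\circ(0),\qquad\forall z\in\R^n.$$
As $g^\circ$ is continuous at $0$, we have $\int_\R H(z,s)\,ds<2\pi g^\circ(z)$ for all $z$ near $0$. As $g^\circ$ is integrable, we conclude that $\int F^\circ<2\pi\int g^\circ$.
\end{proof}

\section{Volume product and Heat flow}

Write $\gamma(y)=(2\pi)^{-1/2}e^{-y^2/2}$ for $y\in\R$. For $t\ge0$, the Heat and Fokker-Planck evolutions of an integrable function $f$ on $\R^n$ are
$$P_tf(x)=\int_{\R^n}f(x+\sqrt{2t}\,y)\,\gamma(y_1)\cdots\gamma(y_n)\,dy,
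\qquad Q_tf(x)=e^{nt}P_{\frac{e^{2t}-1}2}f(e^tx).$$
The next statement is the main theorem of~\cite{CGNT}, with the super-linearity assumption removed from its second part.

\begin{theorem}\label{theo}
Let $f$ be an even log-concave function on $\R^n$ with $0<\int f<\infty$. Then $t\mapsto M(P_tf)$ and $t\mapsto M(Q_tf)$ are non-decreasing on $[0,+\infty)$. They are strictly increasing unless $f$ is a centered Gaussian function.
\end{theorem}

\begin{proof}
Linear invariance gives $M(Q_tf)=M(P_{(e^{2t}-1)/2}f)$, so it is enough to treat $P_t$. For $\theta\in\R^n$, let
$$T_\theta f(x):=\int_\R F(x,y)\,dy,\qquad\text{where}\quad F(x,y):=f(x+y\theta)\,\gamma(y).$$
Both $F$ and $T_\theta f$ are even and log-concave, with the same integral as $f$. The function $F$ is the tensor product $f\otimes\gamma$ composed with a shear, and $(f\otimes\gamma)^\circ=f^\circ\otimes\gamma^\circ$. Thus $M(F)=M(f)M(\gamma)=2\pi M(f)$, and Proposition~\ref{prop} reads
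\begin{equation}\label{eq:step}
M(f)\le M(T_\theta f).
\end{equation}
Equality forces $f(y\theta)\gamma(y)$ to be a centered Gaussian function of $y$, so that for some $c(\theta)\in\R$,
\begin{equation}\label{eq:line}
f(y\theta)=f(0)\,e^{-c(\theta)y^2},\qquad\forall y\in\R.
\end{equation}

By Fubini's theorem and the rotation invariance of the Gaussian measure,
\begin{equation}\label{eq:split}
P_t=T_{\theta_n}\cdots T_{\theta_1}
\end{equation}
for any orthogonal vectors $\theta_1,\dots,\theta_n$ of length $\sqrt{2t}$. So $n$ applications of~\eqref{eq:step} give $M(f)\le M(P_tf)$. Replacing $f$ by $P_{t_0}f$, we get $M(P_{t_0}f)\le M(P_{t_0+t}f)$ for all $t_0\ge 0$ and $t>0$, which is the monotonicity.

If the monotonicity is not strict, then $M(P_tf)$ is constant on some interval of times. So there are $t_0,t>0$ such that $g:=P_{t_0}f$ satisfies $M(P_tg)=M(g)$. Since $t_0>0$, we have $g=e^{-V}$ with $V$ smooth on $\R^n$. Any $\theta$ of length $\sqrt{2t}$ can serve as $\theta_1$ in~\eqref{eq:split}, whence
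$$M(g)\le M(T_\theta g)\le M(P_tg)=M(g).$$
By~\eqref{eq:line} applied to $g$, we have $V(y\theta)=V(0)+c(\theta)y^2$ for all $y\in\R$. Differentiating twice at $y=0$ gives $c(\theta)=\frac12D^2V(0)\theta\cdot\theta$. The direction of $\theta$ being arbitrary,
$$V(x)=V(0)+\tfrac12D^2V(0)x\cdot x,\qquad\forall x\in\R^n.$$
Since $g$ is integrable, it is a centered Gaussian function.

We return from $g$ to $f$ by Fourier transform, as in~\cite{CGNT}. We have $\hat f(\xi)=e^{t_0|\xi|^2}\hat g(\xi)=Ce^{-A\xi\cdot\xi}$ with $C>0$ and $A$ symmetric, and $A$ is positive definite by the Riemann-Lebesgue lemma. So $f$ agrees with a centered Gaussian function almost everywhere, and then everywhere, by log-concavity.
\end{proof}

Inequality~\eqref{eq:BS} for even log-concave $f$ requires no limit $t\to\infty$: apply Proposition~\ref{prop} $n-1$ times, and then Fact~\ref{fact} to the remaining even function of one variable. Since Theorem~\ref{theo} carries no growth assumption, the description of local maximizers given in~\cite{CGNT} is also immediate.

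\begin{theorem}
Among even log-concave functions with $0<\int f<\infty$, equipped with the $L^1(\R^n)$ distance, the local maximizers of $M$ are exactly the centered Gaussian functions, and they are global maximizers.
\end{theorem}

\begin{proof}
Centered Gaussian functions are global maximizers by~\eqref{eq:BS}. For any other $f$, we have $M(P_tf)>M(f)$ for all $t>0$, while $P_tf\to f$ in $L^1(\R^n)$ as $t\to0^+$.
\end{proof}

We end this section with a comment on the role of the Heat kernel. The only feature of $\gamma$ behind~\eqref{eq:step} is that it is an even log-concave function with $M(\gamma)=2\pi$. For any two even log-concave functions $f,g$ on $\R^n$ with finite positive integrals, $n$ applications of Proposition~\ref{prop} to $(x,y)\mapsto f(x-y)g(y)$ give
$$M(f)\,M(g)\le(2\pi)^n\,M(f\ast g).$$
In other words, the deficit $\log\big((2\pi)^n/M(f)\big)$ is subadditive under convolution, which is the analogue for $M$ of Ball's convolution inequality (compare~\cite{BCCT,NT2}). Heat flow increases $M$ because its kernel has zero deficit.

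\section{Remarks on the non-log-concave case}

The monotonicity in~\cite{NT1} holds for every even Borel function $f:\R^n\to[0,\infty)$ with $0<\int f<\infty$. This too follows from Theorem~\ref{theo}. By the semi-group property and conservation of mass, it suffices to show that $\int(P_tf)^\circ\ge\int f^\circ$, and we may assume $\int f^\circ>0$. Then $\bar f:=(f^\circ)^\circ$ is even, log-concave and integrable, by the properties listed in Section~2. It satisfies $\bar f\ge f$ and $\bar f^{\,\circ}=f^\circ$. Since $P_t$ preserves order and polarity reverses it, Theorem~\ref{theo} applied to $\bar f$ gives
$$\int(P_tf)^\circ\ge\int(P_t\bar f)^\circ\ge\int\bar f^{\,\circ}=\int f^\circ .$$

\section*{Appendix: proof of Fact~\ref{fact}}

We parametrize both functions by their mass, as in the classical argument of Henstock and Macbeath~\cite{HM}. The function $v$ is even, log-concave and positive near $0$. Multiplying $u(y)u^\circ(s)\le e^{-sy}$ by $u(y')u^\circ(-s)\le e^{sy'}$, we obtain
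\begin{equation}\label{eq:dual}
\sqrt{u(y)\,u(y')}\;v(s)\le e^{-s(y-y')/2},\qquad\forall y,y',s\in\R .
\end{equation}
Fixing $y>y'$ in $\{u>0\}$ shows that $v$ is integrable. Write $\int u=2a$ and $\int v=2b$, and define $Y,S:(-1,1)\to\R$ by
$$\int_{-\infty}^{Y(p)}u=a(1+p),\qquad\int_{-\infty}^{S(p)}v=b(1+p).$$
Each of $u$ and $v$ is positive and continuous in the interior of its support, which is an interval. So $Y$ and $S$ are increasing and $C^1$, with $Y'=a/u(Y)$ and $S'=b/v(S)$. Also $S(0)=0$, because $v$ is even. For $p\in(0,1)$, put
$$W(p):=\frac{Y(p)-Y(-p)}2,\qquad R(p):=\sqrt{W(p)\,S(p)} .$$
These functions are positive, with positive derivatives. Using the arithmetic-geometric mean inequality twice, and then~\eqref{eq:dual} with $y=Y(p)$, $y'=Y(-p)$ and $s=S(p)$, we have at every $p\in(0,1)$
\begin{equation}\label{eq:chain}
(R')^2=\frac{(W'S+WS')^2}{4WS}\ \ge\ W'S'\ \ge\ \sqrt{Y'(p)\,Y'(-p)}\;S'\ \ge\ ab\,e^{R^2}.
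\end{equation}
Therefore
$$\sqrt{ab}\le\int_0^1e^{-R^2/2}R'\,dp\le\int_0^\infty e^{-r^2/2}\,dr=\sqrt{\pi/2},$$
that is, $\int u\int v=4ab\le2\pi$.

Assume that equality holds and that $u$ is even, so that $W=Y$. Then $R$ maps $(0,1)$ onto $(0,\infty)$ and, by continuity, \eqref{eq:chain} consists of equalities for all $p\in(0,1)$. The first of them says that $Y'S=YS'$, so $S=cY$ and $R=\sqrt c\,Y$ for a constant $c>0$. Comparing the two ends of~\eqref{eq:chain}, we get $Y'=\sqrt{ab/c}\;e^{cY^2/2}$, and hence
$$u(Y)=\frac a{Y'}=\sqrt{ac/b}\;e^{-cY^2/2}.$$
Since $Y$ maps $(0,1)$ onto $(0,\infty)$, and $u$ is even and continuous at $0$, the function $u$ is a centered Gaussian function. \qed

\end{document}
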